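\documentclass{amsart}
\usepackage{amssymb, enumitem}
\usepackage{hyperref}

\newcommand{\m}[1]{\mathbb{#1}}
\newcommand{\A}{\m{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\val}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Flag}{\mathtt{flag}}
\DeclareMathOperator{\Lt}{\mathtt{left}}
\DeclareMathOperator{\Rt}{\mathtt{right}}
\DeclareMathOperator{\St}{\mathtt{st}}
\DeclareMathOperator{\Start}{\mathtt{start}}
\DeclareMathOperator{\Target}{\mathtt{target}}
\newcommand{\Proofitem}[1]{\smallskip \textbf{#1:}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
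\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{prob}{Problem}
\numberwithin{equation}{section}

\begin{document}
\title{Finite degree is undecidable beyond congruence modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite algebra has finite degree if its clone is determined by finitely many
relations. This property is decidable in congruence modular varieties and
undecidable in general. We show that modularity is the exact boundary. For every
idempotent Maltsev condition, either all finite algebras satisfying it generate
congruence modular varieties, or finite degree is undecidable already for the
finite idempotent algebras satisfying it. In particular, finite degree is
undecidable for idempotent algebras, which answers a question of McKenzie.
\end{abstract}

\subjclass[2020]{08A40; 08B05; 03D35}
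\keywords{undecidable; finite degree; finitely related; clones; Maltsev
condition; congruence modularity}
\maketitle

\section{Introduction} \label{sec:intro}
A clone on a finite set can be described from below, by operations that generate
it, or from above, by relations that its members preserve. The \emph{degree} of
a finite algebra $\A$ measures how the two descriptions fit together. It is the
least $k\geq 1$ such that the clone $\Clo(\A)$ of term operations contains every
operation preserving the invariant relations of $\A$ of arity at most $k$. If
there is no such $k$ then $\deg(\A)=\infty$. Algebras of finite degree are also
called \emph{finitely related}. For a class $\K$ of finite algebras, the
\emph{Finite Degree Problem for $\K$} is the following.
\begin{itemize}[leftmargin=6em]
  \item[\texttt{Input:}] the tables of an algebra $\A\in\K$ with finitely many
    operations
  \item[\texttt{Output:}] whether $\deg(\A)<\infty$.
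\end{itemize}
We call the problem decidable if some algorithm answers correctly on all such
inputs. What is known about it lies at two extremes.
\begin{itemize}
  \item If $\A$ generates a congruence modular variety, then $\A$ has finite
    degree if and only if it has a cube term. Sufficiency is due to Aichinger,
    Mayr and McKenzie~\cite{AMM}. Necessity is Barto's proof of the Valeriote
    conjecture~\cite{Barto}. Kazda and Zhuk~\cite{KazdaZhuk} show that the
    existence of a cube term is decidable, and in polynomial time for idempotent
    algebras.
  \item For the class of all finite algebras, Moore~\cite{Moore} proved that the
    problem is undecidable. His algebras simulate Minsky machines. They have a
    semilattice operation and are not idempotent.
\end{itemize}
Between these extremes lies much of the hierarchy of Maltsev conditions,
including congruence $n$-permutability for $n\geq 4$ and join
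semidistributivity. It is natural to ask how far down this hierarchy a structure
theorem like Barto's can reach. Moore~\cite[Section 9]{Moore} asks whether a weak
Maltsev condition describes finite degree in the meet-semidistributive case.
McKenzie~\cite[Problem 4]{McKenzieProblems} asks whether finite degree is
decidable for idempotent algebras. We settle the question for all idempotent
Maltsev conditions at once.

\begin{thm} \label{thm:main}
Let $\K$ be the class of finite algebras satisfying some idempotent Maltsev
condition (strong, ordinary or weak, and not necessarily linear).
\begin{enumerate}
  \item If every member of $\K$ generates a congruence modular variety, then the
    Finite Degree Problem for $\K$ is decidable, and it is solvable in
    polynomial time on idempotent inputs.
  \item Otherwise the Finite Degree Problem is undecidable, even for the
    idempotent members of $\K$.
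\end{enumerate}
\end{thm}

Item (1) restates the results quoted above, and item (2) is new. It answers
McKenzie's question negatively and contains Moore's undecidability theorem,
which we do not use. It shows, for example, that finite degree is decidable in
congruence $3$-permutable varieties and undecidable in congruence $4$-permutable
ones. We also obtain a converse to Barto's theorem: a weak Maltsev condition
describes finite degree within $\K$ only in case (1).

The encoding of machines in finite algebras goes back to
McKenzie~\cite{McKenzieResidual}. From that work and from~\cite{Moore} we take
the use of ``dead'' elements which absorb incorrect computations. Our difficulty
is that the algebra must also carry operations satisfying prescribed identities,
about which we know only that they do not force modularity. We control these
operations by means of a pentagon, as in Bova, Chen and Valeriote~\cite{BCV},
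Barto~\cite{Barto} and Opr\v{s}al~\cite{Oprsal}. The computation is performed by
networks of finite automata. We build an algebra whose term operations can be
described completely in terms of runs of such networks. Its degree is, to within
$2$, the size of the largest minimal network that cannot reach its target.
Undecidability then comes from Kari's theorem on nilpotent cellular
automata~\cite{Kari}.

Section~\ref{sec:networks} introduces the networks, and
Section~\ref{sec:background} collects the algebra that we need. The algebra
$\A(\M)$ is defined in Section~\ref{sec:algebra}. Its clone and its degree are
determined in Section~\ref{sec:encoding}. Sections~\ref{sec:not_nilpotent}
and~\ref{sec:nilpotent} treat the two directions of the reduction.
Section~\ref{sec:conclusion} completes the proof of Theorem~\ref{thm:main} and
gives consequences and open problems.

\section{Networks of automata} \label{sec:networks}
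A \emph{machine} is a triple $\M=(Q,\Sigma,\delta)$, where $Q$ is a finite
non-empty set of \emph{states}, $\Sigma$ is a finite non-empty set of
\emph{signals}, and $\delta\subseteq Q\times\Sigma\times\Sigma\times Q$. We read
$(q,z,z',q')\in\delta$ as permission to move from $q$ to $q'$ when the signal on
the left is $z$ and the signal on the right is $z'$.

\begin{defn} \label{defn:network}
A \emph{network} for $\M$ consists of a finite set of \emph{cells}, a finite set
of \emph{wires}, maps $\Lt$ and $\Rt$ from cells to wires, and maps $\Start$ and
$\Target$ from cells to $Q$. A \emph{run of length $t\geq 0$} assigns states
$q_0(c),\dots,q_t(c)$ to each cell $c$ and signals $z_1(e),\dots,z_t(e)$ to each
wire $e$, so that $q_0=\Start$ and
\[
  \big( q_{s-1}(c),\ z_s(\Lt c),\ z_s(\Rt c),\ q_s(c) \big)\in\delta
\]
for all cells $c$ and all $1\leq s\leq t$. The run is \emph{successful} if
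$q_t=\Target$. The network is \emph{solvable} if it has a successful run.
\end{defn}

Any number of cells may share a wire. Solvability of a given network is
decidable, since it is a reachability question in a finite digraph. A
\emph{subnetwork} is obtained by deleting cells. Runs restrict to subnetworks, so
subnetworks of solvable networks are solvable.

\begin{defn} \label{defn:cutoff}
The \emph{cutoff} $\cut(\M)$ is the least $k\geq 1$ such that a network for $\M$
is solvable whenever all of its subnetworks with at most $k$ cells are solvable.
If there is no such $k$ then $\cut(\M)=\infty$. A network is \emph{critical} if
it is unsolvable and all of its proper subnetworks are solvable.
\end{defn}

Thus, for $k\geq 1$, we have $\cut(\M)\leq k$ if and only if no critical network
has more than $k$ cells. The word ``cutoff'' is borrowed from parameterized
verification, where related notions are studied (see~\cite{EmersonNamjoshi}).

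Our machines will come from cellular automata. A \emph{rule} is a finite algebra
$\m{T}=\langle T;*\rangle$ with one binary operation and an element $\bot$ such
that $a*\bot=\bot*a=\bot$ for all $a\in T$. The \emph{value} of a non-empty word
over $T$ is defined by
\[
  \val{a_0}=a_0,
  \qquad
  \val{a_0\cdots a_s}=\val{a_0\cdots a_{s-1}}*\val{a_1\cdots a_s}.
\]
This is the symbol in position $0$ after $s$ steps of the cellular automaton
$(a_j)_j\mapsto(a_j*a_{j+1})_j$. If a word has value different from $\bot$, then
so does each of its non-empty segments. The rule is \emph{nilpotent} if for some
$h\geq 1$ every word with $h+1$ letters has value $\bot$. The following is the
undecidability of nilpotency for one-way cellular automata with a spreading
state.

\begin{thm}[Kari~\cite{Kari}] \label{thm:Kari}
It is undecidable whether a given rule is nilpotent.
\end{thm}

\begin{defn} \label{defn:MT}
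Given a rule $\m{T}$, let
$Q=\Sigma=\big((T\setminus\{\bot\})\times\{0,1\}\big)\cup\{\bot\}$. Make $Q$ into
a rule by putting $(a,\varepsilon)*(a',\varepsilon')=(a*a',\varepsilon')$ when
$a*a'\neq\bot$, and letting all other products be $\bot$. The machine
$\M_{\m{T}}=(Q,\Sigma,\delta)$ has $(q,z,z',q')\in\delta$ if and only if both of
the following hold:
\begin{itemize}
  \item if $q\neq\bot$ then $z=q$;
  \item if $q*z'\neq\bot$ then $q'=q*z'$.
\end{itemize}
\end{defn}

So a cell not in state $\bot$ writes its state on its left wire and combines its
state with the signal on its right wire. When the product is $\bot$, the cell may
move to any state. By induction on $s$, the word
$(a_0,\varepsilon_0)\cdots(a_s,\varepsilon_s)$ has value
$(\val{a_0\cdots a_s},\varepsilon_s)$ if $\val{a_0\cdots a_s}\neq\bot$, and value
$\bot$ otherwise.

A \emph{walk of length $s$} in a network is a sequence of cells $c_0\cdots c_s$,
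not necessarily distinct, with $\Rt c_j=\Lt c_{j+1}$ for all $j<s$. Its
\emph{value} $\val{c_0\cdots c_s}$ is the value of the word
$\Start(c_0)\cdots\Start(c_s)$. The walk \emph{survives} if its value is not
$\bot$.

\begin{lem} \label{lem:walks}
Let $t\geq 1$. A network for $\M_{\m{T}}$ has a successful run of length $t$ if
and only if both of the following hold.
\begin{enumerate}[label=\textup{(W\arabic*)}]
  \item For each $s<t$, any two surviving walks of length $s$ whose first cells
    have the same left wire have the same value.
  \item Every surviving walk $c_0\cdots c_t$ has value $\Target(c_0)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that we have a successful run of length $t$. We claim that
$q_s(c_0)=\val{c_0\cdots c_s}$ for every surviving walk of length $s\leq t$. This
is clear for $s=0$. Suppose that it holds for some $s<t$ and that
$c_0\cdots c_{s+1}$ survives. Then $q_s(c_0)=\val{c_0\cdots c_s}$ and
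$q_s(c_1)=\val{c_1\cdots c_{s+1}}\neq\bot$. In step $s+1$ the wire
$\Lt c_1=\Rt c_0$ therefore carries $q_s(c_1)$, and $c_0$ moves to
$q_s(c_0)*q_s(c_1)$. This proves the claim, and (W2) is the case $s=t$. The two
values in (W1) are both equal to the signal on the common wire in step $s+1$.

Conversely, assume (W1) and (W2). For $s<t$, let $q_s(c)$ be the value of a
surviving walk of length $s$ starting at $c$. Let $z_{s+1}(e)$ be the value of a
surviving walk of length $s$ whose first cell has left wire $e$. In each case use
$\bot$ if there is no such walk. These assignments are well defined by (W1), and
$q_0=\Start$. Put $q_t=\Target$.

Fix a cell $c$ and $s<t$, and write $q=q_s(c)$ and $z'=z_{s+1}(\Rt c)$. If
$q\neq\bot$ then $z_{s+1}(\Lt c)=q$ by construction. Suppose that
$q*z'\neq\bot$. There are surviving walks $c\,c_1\cdots c_s$ with value $q$ and
$d_0\cdots d_s$ with value $z'$, where $\Lt d_0=\Rt c$. For each $j<s$, (W1)
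gives $\val{d_0\cdots d_j}=\val{c_1\cdots c_{j+1}}$. Induction on $j$ and the
recursion defining values now give
\[
  \val{c\,d_0\cdots d_{j-1}}=\val{c\,c_1\cdots c_j}
  \qquad (0\leq j\leq s).
\]
Hence $c\,d_0\cdots d_s$ is a surviving walk with value $q*z'$. It follows that
$q_{s+1}(c)=q*z'$, by construction if $s+1<t$ and by (W2) if $s+1=t$. Thus we
have a successful run.
\end{proof}

\section{Algebraic background and notation} \label{sec:background}
We write $[n]=\{1,\dots,n\}$, and $\V(\m{P})$ for the variety generated by
$\m{P}$. An operation $f$ is \emph{idempotent} if $f(x,\dots,x)=x$ for all $x$,
and an algebra is idempotent if all of its operations are. The set of coordinates
on which $f$ depends is $\Ess(f)$. It is non-empty when $f$ is idempotent on a
set with at least two elements. A tuple is \emph{constant} if all of its entries
are equal.

We refer to the arguments $p\in A^n$ of an operation $F:A^n\to A$ as
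\emph{points}. For $\Omega\subseteq A^n$, the restrictions to $\Omega$ of the
term operations of $\A$ form the subalgebra of $\A^\Omega$ generated by the
projections. Consequently $F$ preserves all invariant relations of $\A$ of arity
at most $k$ if and only if $F$ agrees with some term operation on each set of at
most $k$ points. In this case we say that $F$ is \emph{$k$-locally a term
operation}. So $\deg(\A)\leq k$ means that every operation which is $k$-locally a
term operation is a term operation.

The theorem of Baker and Pixley~\cite{BakerPixley} says that a finite algebra
with a majority term has degree at most $2$. On any set we fix the majority
operation given by $\maj(x,y,z)=y$ if $y=z$, and $\maj(x,y,z)=x$ otherwise.

An algebra $\m{P}$ is \emph{interpretable} in $\A$ if some member of $\V(\m{P})$
has universe $A$ and all of its operations in $\Clo(\A)$. A \emph{strong Maltsev
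condition} asks for term operations satisfying a given finite set of identities.
It is \emph{idempotent} if the identities force these operations to be
idempotent. A \emph{Maltsev condition} is a countable disjunction of successively
weaker strong ones, and a \emph{weak Maltsev condition} is a countable
conjunction of Maltsev conditions. These are idempotent if their constituents
are. We need only two facts about such conditions.
\begin{itemize}
  \item If $\m{P}$ satisfies a weak Maltsev condition and is interpretable in
    $\A$, then $\A$ satisfies it.
  \item If $\A$ satisfies an idempotent weak Maltsev condition, then so does its
    \emph{idempotent reduct}, the algebra on $A$ whose operations are all the
    idempotent members of $\Clo(\A)$.
\end{itemize}

Congruence modularity is a Maltsev condition by Day's theorem~\cite{Day}, which
we use in the following form. In the free algebra of a variety on
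$x_1,x_2,x_3,x_4$, let $\alpha=\Cg((x_1,x_2),(x_3,x_4))$ and
$\beta=\Cg((x_1,x_3),(x_2,x_4))$. The variety is congruence modular if and only
if
\begin{equation} \label{eqn:Day}
  (x_3,x_4)\in\Cg(x_1,x_2)\vee(\alpha\wedge\beta).
\end{equation}

The next lemma is all that we use about non-modular varieties. It is a finite
version of Opr\v{s}al's \emph{very special pentagons}~\cite[Section 4]{Oprsal}
(see also~\cite{BCV}). We include a proof.

\begin{lem} \label{lem:pentagon}
Let $\m{P}$ be a finite idempotent algebra, of any signature, such that
$\V(\m{P})$ is not congruence modular. There are finite
$\m{U},\m{B}\in\V(\m{P})$ with $|B|\geq 2$ and a set
$\emptyset\neq D\subsetneq U$ such that, for every term $t$,
\begin{equation} \label{eqn:pentagon}
  t^{\m{U}}(a_1,\dots,a_n)\in D
  \quad\text{implies}\quad
  a_i\in D \text{ for all } i\in\Ess(t^{\m{B}}).
\end{equation}
\end{lem}
\begin{proof}
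For finite $\m{U},\m{B}\in\V(\m{P})$, call a family $(\theta_a)_{a\in U}$ of
equivalence relations on $B$ \emph{compatible} if
$\{(a,b,b')\mid (b,b')\in\theta_a\}$ is a subuniverse of
$\m{U}\times\m{B}\times\m{B}$. By idempotence, each $\theta_a$ in a compatible
family is a congruence, and its blocks are subuniverses.

We first find a compatible family whose members are not all equal. Let $\m{F}$ be
the free algebra of $\V(\m{P})$ on $x,y$, which is finite. Map the free algebra
on $x_1,\dots,x_4$ to $\m{F}^2$ by sending the generators to $(x,x)$, $(x,y)$,
$(y,x)$, $(y,y)$, respectively. The kernel is $\alpha\wedge\beta$. The map is
onto, since by idempotence $s(t(x_1,x_2),t(x_3,x_4))$ goes to
$(s(x,y),t(x,y))$. As~\eqref{eqn:Day} fails, the congruence $\gamma$ of $\m{F}^2$
generated by $((x,x),(x,y))$ does not contain $((y,x),(y,y))$. Take
$\m{U}=\m{B}=\m{F}$ and $\theta_a=\{(b,b')\mid ((a,b),(a,b'))\in\gamma\}$. This
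family is compatible, and $(x,y)\in\theta_x\setminus\theta_y$.

Among compatible families whose members are not all equal, choose one with $|B|$
least. If $\theta_a\not\subseteq\theta_{a'}$, then some block of $\theta_a$ is
not contained in a block of $\theta_{a'}$. Restricting to this block gives
another such family, so the block is all of $B$. Hence each $\theta_a\neq B^2$ is
contained in every $\theta_{a'}$. The family therefore takes exactly two values,
$B^2$ and some $\mu\neq B^2$. Let $D=\{a\mid\theta_a=\mu\}$ and replace $\m{B}$
by $\m{B}/\mu$. Then $|B|\geq 2$, and
\[
  \rho=\{(a,b,b')\mid a\notin D\text{ or }b=b'\}
\]
is a subuniverse of $\m{U}\times\m{B}\times\m{B}$.

Suppose that $t^{\m{U}}(a_1,\dots,a_n)\in D$ and $a_i\notin D$. If
$\bar b,\bar b'\in B^n$ differ only at $i$, then $(a_j,b_j,b'_j)\in\rho$ for all
$j$, so $t^{\m{B}}(\bar b)=t^{\m{B}}(\bar b')$. Thus $i\notin\Ess(t^{\m{B}})$.
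\end{proof}

\section{The algebra \texorpdfstring{$\A(\M)$}{A(M)}} \label{sec:algebra}
Fix $\m{P}$, $\m{U}$, $\m{B}$ and $D$ as in Lemma~\ref{lem:pentagon}, and let
$\M=(Q,\Sigma,\delta)$ be any machine. We represent states and signals in members
of $\V(\m{P})$. For the states, let
\[
  X=\{x\in U^Q\mid x(q)\in D\text{ for at most one }q\in Q\}.
\]
Call $x\in X$ \emph{live}, with \emph{state} $\St x=q$, if $x(q)\in D$. Call $x$
\emph{dead} if there is no such $q$. Every $q\in Q$ is the state of some live
element. There is also a dead element, and we fix one, $x_0$. For every term $t$
the set $\Ess(t^{\m{B}})$ is non-empty, so~\eqref{eqn:pentagon} shows that $X$ is
the universe of a subalgebra $\m{X}\leq\m{U}^Q$. It also shows that
\begin{equation} \label{eqn:states}
  \begin{gathered}
  \text{if $t^{\m{X}}(x_1,\dots,x_n)$ is live and $i\in\Ess(t^{\m{B}})$,}\\
  \text{then $x_i$ is live and has the same state.}
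  \end{gathered}
\end{equation}
For the signals, let $\m{C}$ be the least positive power of $\m{B}$ with
$|C|\geq|\Sigma|$, and fix a surjection $\sigma:C\to\Sigma$. The universe of our
algebra is
\[
  A=B\times X\times C\times C.
\]
The four entries of $u\in A$ are its \emph{flag} $\Flag u$, its \emph{body}, and
its \emph{wire entries} $\Lt u$ and $\Rt u$. The terms live, dead and $\St$ apply
to $u$ through its body. For a point $p=(p_1,\dots,p_n)\in A^n$, the tuples
$\Flag p\in B^n$ and $\Lt p,\Rt p\in C^n$ are formed entry by entry.

\begin{defn} \label{defn:framed}
An $n$-ary \emph{frame} is a pair of maps $g:B^n\to B$ and $w:B^n\times C^n\to C$
such that $(\bar b,\bar e)\mapsto(g(\bar b),w(\bar b,\bar e))$ is an idempotent
operation on $B\times C$. An operation $F:A^n\to A$ is \emph{framed}, with frame
$(g,w)$, if it is idempotent and for all $p\in A^n$
\begin{gather*}
  \Flag F(p)=g(\Flag p),\\
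  \Lt F(p)=w(\Flag p,\Lt p),
  \qquad
  \Rt F(p)=w(\Flag p,\Rt p).
\end{gather*}
\end{defn}

Viewed as operations on $B\times C$, the frames form a clone. A composite of
framed operations is framed, and its frame is the composite of the frames. To
specify a framed operation we give its frame and its body at each point. The only
constraint is that the body at $(u,\dots,u)$ be the body of $u$. We write $\pi_i$
for the $i$-th projection and also for its frame.

\begin{defn} \label{defn:admissible}
A framed operation $F:A^n\to A$ with frame $(g,w)$ is \emph{admissible} if the
following hold for every $i\in\Ess(g)$.
\begin{enumerate}[label=(A\arabic*)]
  \item If $F(p)$ is live then $p_i$ is live.
  \item If $F(p)$ is live and $\Flag p$ is constant, then $\St F(p)=\St p_i$.
  \item For each non-constant $\bar b\in B^n$, the following network
    $\N(F,\bar b,i)$ is solvable. Its cells are the points $p$ such that
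    $\Flag p=\bar b$ and $F(p)$ is live. Its set of wires is $C^n$. The cell $p$
    has wires $\Lt p$ and $\Rt p$, start state $\St p_i$, and target $\St F(p)$.
\end{enumerate}
Let $N=|A|^2+2$. The algebra $\A(\M)$ has universe $A$, and its basic operations
are all the admissible operations of arity at most $N$.
\end{defn}

The algebra $\A(\M)$ is finite and idempotent, and it has finitely many basic
operations. Since admissibility is decidable, $\A(\M)$ can be computed from $\M$.
The finite sets $U$, $B$ and $D$ are fixed once and for all and are not part of
the input.

\begin{lem} \label{lem:clone}
The admissible operations form a clone. It contains the term operations of the
algebra $\m{B}\times\m{X}\times\m{C}\times\m{C}\in\V(\m{P})$.
\end{lem}
\begin{proof}
The operation induced by a term $t$ on the product is framed, with $g=t^{\m{B}}$
and $w(\bar b,\bar e)=t^{\m{C}}(\bar e)$. By~\eqref{eqn:states} it satisfies (A1)
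and (A2), and it satisfies (A3) with runs of length $0$. In particular the
projections are admissible.

Let $H=F(G_1,\dots,G_m)$, where $F$ and the $G_j$ are admissible with frames
$(g,w)$ and $(g_j,w_j)$. Write $G(p)=(G_1(p),\dots,G_m(p))$. Suppose that
$g(g_1,\dots,g_m)$ depends on coordinate $i$. Then there is $j\in\Ess(g)$ with
$i\in\Ess(g_j)$. If $H(p)$ is live then so is $G_j(p)$, and hence so is $p_i$.
This gives (A1). If moreover $\Flag p$ is constant, then $\Flag G(p)$ is
constant, and $\St H(p)=\St G_j(p)=\St p_i$. This gives (A2).

For (A3), let $\bar b$ be non-constant and put
$\bar b'=(g_1(\bar b),\dots,g_m(\bar b))$. Every cell of $\N(H,\bar b,i)$ is a
cell of $\N(G_j,\bar b,i)$. Restricting a successful run of the latter network
gives a run of the former that takes each cell $p$ to the state $\St G_j(p)$. If
$\bar b'$ is constant then this run is successful, by (A2) for $F$. Otherwise
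consider the maps
\[
  p\mapsto G(p),
  \qquad
  \bar e\mapsto\big(w_1(\bar b,\bar e),\dots,w_m(\bar b,\bar e)\big).
\]
They send the cells and wires of $\N(H,\bar b,i)$ to those of $\N(F,\bar b',j)$,
and they respect $\Lt$ and $\Rt$. Pulling back a successful run of
$\N(F,\bar b',j)$ takes each cell $p$ from $\St G_j(p)$ to $\St H(p)$. The
concatenation of the two runs is successful.
\end{proof}

\begin{lem} \label{lem:nonmodular}
The variety $\V(\A(\M))$ is not congruence modular.
\end{lem}
\begin{proof}
The map $\Flag$ is a homomorphism from $\A(\M)$ onto an algebra $\m{B}'$ with
universe $B$. Let $\alpha$ and $\beta$ be the kernels of the first and second
projections of $\A(\M)\times\m{B}'$. By (A1),
\[
  \gamma=\big\{((u,b),(u,b'))\mid u\text{ is dead or }b=b'\big\}
\]
is a congruence. There is a live element, so $\gamma<\alpha$. There is a dead
element, so $\gamma\vee\beta=1$. Since $\alpha\wedge\beta=0$, the modular law
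fails.
\end{proof}

\section{The encoding of computation} \label{sec:encoding}
We now show that every admissible operation is a term operation of $\A(\M)$. The
first lemma supplies terms with arbitrary frames, and the second performs one
step of a run. Call an operation on $A$ \emph{steady} if its value has body $x$
whenever all of its arguments have body $x$.

\begin{lem} \label{lem:frames}
Every frame is the frame of a steady term operation of $\A(\M)$.
\end{lem}
\begin{proof}
Given a frame, consider the operation with that frame whose body is $x$ when all
arguments have body $x$, and is $x_0$ otherwise. It is steady, and it is
admissible by runs of length $0$. Steady operations are closed under composition.
It therefore suffices to show that the frames of arity at most $N$ generate all
frames.

The clone that they generate contains a majority operation, namely $\maj$ acting
separately on $B$ and on $C$. Take any frame and any two of its points, and
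identify the variables which agree at both points. The result is a frame of arity
at most $|B\times C|^2\leq N$. When it is applied to one variable from each
class, it agrees with the given frame at the two points. The Baker--Pixley
theorem completes the proof.
\end{proof}

\begin{defn} \label{defn:allowed}
Let $u,v\in A$. An element $x\in X$ is \emph{allowed at $(u,v)$} if $x$ is dead,
or if $x$ and $u$ are both live and one of the following holds:
\begin{itemize}
  \item $\Flag u=\Flag v$ and $\St x=\St u$;
  \item $\Flag u\neq\Flag v$ and
    $\big(\St u,\ \sigma(\Lt v),\ \sigma(\Rt v),\ \St x\big)\in\delta$.
\end{itemize}
\end{defn}

Thus the flag of $v$ decides whether $u$ waits or takes a step, and the wire
entries of $v$ provide the signals. The body of $u$ is always allowed at $(u,u)$.

\begin{lem} \label{lem:step}
Let $G$ and $V$ be $n$-ary term operations of $\A(\M)$, and let $F$ be a framed
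operation with the same frame as $G$. If the body of $F(p)$ is allowed at
$(G(p),V(p))$ for every $p\in A^n$, then $F$ is a term operation of $\A(\M)$.
\end{lem}
\begin{proof}
We begin with an observation. Suppose that $H$ is a framed operation of arity at
least $2$ with frame $\pi_1$, and that the body of $H(u,v,\dots)$ is always
allowed at $(u,v)$. Then $H$ is admissible. Indeed, only $i=1$ has to be
considered, and (A1) and (A2) are immediate. The network $\N(H,\bar b,1)$ has a
successful run of length $0$ if $b_1=b_2$. If $b_1\neq b_2$, it has a successful
run of length $1$ in which the wire $\bar e$ carries the signal $\sigma(e_2)$.

We prove by induction on $|\Omega|$ that for each $\Omega\subseteq A^n$ some term
operation has the same frame as $G$ and agrees with $F$ on $\Omega$. The case
$\Omega=A^n$ is the lemma.

Suppose that $|\Omega|\leq 2$. Choose $J\subseteq[n]$ with $|J|\leq|A|^2$ such
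that for each $i\in[n]$ there is $j\in J$ with $p_i=p_j$ for all $p\in\Omega$.
Write $p_J$ for the restriction of $p$ to $J$. Define $H$, of arity $|J|+2$ and
with frame $\pi_1$, by giving it
\begin{itemize}
  \item the body of $F(p)$ at $(G(p),V(p),p_J)$, for each $p\in\Omega$,
  \item the body of $u$ at each constant point $(u,\dots,u)$, and
  \item the body $x_0$ everywhere else.
\end{itemize}
These instructions are consistent. A point $p\in\Omega$ is determined by $p_J$.
If $p_J$ is constant with entry $u$, then $p=(u,\dots,u)$ and $F(p)=u$. By the
observation, $H$ is admissible, so it is a basic operation. The term operation
$p\mapsto H(G(p),V(p),p_J)$ is as required.

Now suppose that $\Omega$ has three distinct points. By induction there are term
operations $F_1,F_2,F_3$ that serve for the three sets obtained by omitting one
of these points. Define a $5$-ary operation $H$ with frame $\pi_1$ as follows.
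The body of $H(u,v,y_1,y_2,y_3)$ is the result of applying $\maj$ to the bodies
of $y_1,y_2,y_3$, provided that this is allowed at $(u,v)$. Otherwise it is
$x_0$. This $H$ is idempotent, and by the observation it is a basic operation. At
each $p\in\Omega$, at least two of the $F_j(p)$ equal $F(p)$, whose body is
allowed at $(G(p),V(p))$. Hence $H(G,V,F_1,F_2,F_3)$ is as required.
\end{proof}

\begin{thm} \label{thm:generation}
The term operations of $\A(\M)$ are exactly the admissible operations. In
particular, $\m{P}$ is interpretable in $\A(\M)$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:clone}, it suffices to show that each admissible $F:A^n\to A$
is a term operation. Let $(g,w)$ be the frame of $F$. For $i\in\Ess(g)$, let
$F_i$ be the operation with frame $\pi_i$ that has the same body as $F$ at every
point.

\Proofitem{Each $F_i$ is a term operation}
For each non-constant $\bar b\in B^n$ choose a successful run of
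$\N(F,\bar b,i)$, and let $\ell(\bar b)$ be its length. Put $\ell(\bar b)=0$ for
constant $\bar b$, and let $\ell$ be the largest of all these numbers.

We define operations $G_0,\dots,G_{\ell+1}$ with frame $\pi_i$. Let $G_0=\pi_i$
and $G_{\ell+1}=F_i$. For $1\leq s\leq\ell$ and a point $p$ with
$\Flag p=\bar b$, give $G_s(p)$ the body of $F(p)$ if $F(p)$ is dead or $\bar b$
is constant. Otherwise $p$ is a cell of $\N(F,\bar b,i)$. In that case give
$G_s(p)$ any live body whose state is the state of this cell at time
$\min(s,\ell(\bar b))$ in the chosen run. Each $G_s$ is idempotent.

Next, for $1\leq s\leq\ell+1$ choose maps $g_s$ and $w_s$ as follows.
\begin{itemize}
  \item If $s\leq\ell(\bar b)$, then $g_s(\bar b)\neq b_i$, and
    $\sigma(w_s(\bar b,\bar e))$ is the signal on the wire $\bar e$ in step $s$
    of the run chosen for $\bar b$.
  \item If $s>\ell(\bar b)$, then $g_s(\bar b)=b_i$ and $w_s(\bar b,\bar e)=e_i$.
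\end{itemize}
Constant tuples $\bar b$ fall under the second clause, so $(g_s,w_s)$ is a frame.
By Lemma~\ref{lem:frames} it is the frame of a term operation $V_s$.

We check that the body of $G_s(p)$ is allowed at $(G_{s-1}(p),V_s(p))$. Let
$\bar b=\Flag p$. If $F(p)$ is dead then so is $G_s(p)$. Suppose that $F(p)$ is
live. Then $G_s(p)$ and $G_{s-1}(p)$ are live, where for $G_0$ we use (A1). If
$s\leq\ell(\bar b)$, then the flags of $G_{s-1}(p)$ and $V_s(p)$ differ, and the
required member of $\delta$ is the move of the cell $p$ in step $s$. If
$s>\ell(\bar b)$, then these flags agree, and $G_{s-1}(p)$ and $G_s(p)$ both have
state $\St F(p)$. This last statement holds by (A2) when $\bar b$ is constant,
and because the run is successful when it is not. By Lemma~\ref{lem:step} and
induction on $s$, every $G_s$ is a term operation. In particular $F_i$ is one.

\Proofitem{Assembling $F$}
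Let $\Ess(g)=\{i_1,\dots,i_r\}$ and write $g(\bar b)=g'(b_{i_1},\dots,b_{i_r})$.
By Lemma~\ref{lem:frames} there is a steady $r$-ary term operation $S$ acting on
flags as $g'$, and there is a term operation $L$ with frame $(g,w)$. The term
operation $S(F_{i_1},\dots,F_{i_r})$ has the same flag and body as $F$ at every
point, while $L$ has the same wire entries as $F$. Let $W(u,v)$ be the element
with the flag and body of $u$ and the wire entries of $v$. The operation $W$ is
framed, and it is admissible by runs of length $0$. Therefore
\[
  F=W\big(S(F_{i_1},\dots,F_{i_r}),\,L\big)
\]
is a term operation.
\end{proof}

\begin{thm} \label{thm:degree}
For every machine $\M$,
\[
  \cut(\M)\leq\deg(\A(\M))\leq\cut(\M)+2.
\]
\end{thm}
\begin{proof}
We use Theorem~\ref{thm:generation} throughout.

\Proofitem{The upper bound}
Let $k=\cut(\M)$ be finite, and let $F$ be $(k+2)$-locally a term operation.
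Being framed amounts to a list of equations, each involving the values of $F$ at
one or two points. Hence $F$ is framed, say with frame $(g,w)$.

Let $i\in\Ess(g)$. Fix two points whose flag tuples differ only at $i$ and at
which the values of $F$ have different flags. Given any $k$ further points, some
admissible $F'$ agrees with $F$ at all of these points and at the two fixed ones.
Because of the fixed points, the flag of $F'$ depends on coordinate $i$, so $F'$
satisfies (A1)--(A3) for $i$. Taking one further point shows that $F$ satisfies
(A1) and (A2) for $i$. Taking at most $k$ cells of $\N(F,\bar b,i)$ shows that
these cells form a subnetwork of the solvable network $\N(F',\bar b,i)$. By the
definition of the cutoff, $\N(F,\bar b,i)$ is solvable. So $F$ is admissible.

\Proofitem{The lower bound}
Let $\N$ be a critical network with $m\geq 2$ cells. We must show that
$\deg(\A(\M))\geq m$. Take $n\geq 2$ so large that $|X|^{n-1}\geq m$ and the
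wires of $\N$ can be identified with distinct elements of $C^n$. Fix a
non-constant $\bar b\in B^n$. For each cell $c$ choose a point $p^c\in A^n$ with
\[
  \Flag p^c=\bar b,
  \qquad
  \Lt p^c=\Lt c,
  \qquad
  \Rt p^c=\Rt c,
  \qquad
  \St p^c_1=\Start(c).
\]
Use the bodies of the last $n-1$ entries to make these points distinct. Define
$F$ with frame $\pi_1$ by giving it a live body of state $\Target(c)$ at each
$p^c$, the body of $u$ at each constant point $(u,\dots,u)$, and the body $x_0$
elsewhere. Apart from unused wires, $\N(F,\bar b,1)$ is a copy of $\N$. Hence $F$
is not admissible.

Let $F^c$ be obtained from $F$ by changing the body at $p^c$ to $x_0$. It
satisfies (A1) and (A2). The network $\N(F^c,\bar b,1)$ is a copy of a proper
subnetwork of $\N$, and the other networks in (A3) have no cells. So $F^c$ is
admissible. Any set of fewer than $m$ points omits some $p^c$, and $F$ agrees
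with $F^c$ on that set. Thus $F$ is $(m-1)$-locally a term operation but is not a
term operation.
\end{proof}

\section{If \texorpdfstring{$\m{T}$}{T} is not nilpotent} \label{sec:not_nilpotent}
It remains to estimate the cutoff of $\M_{\m{T}}$. A long word that survives
yields a network with two chains of cells. They come into conflict just before
they would be free to reach their target.

\begin{prop} \label{prop:lower}
If a word $a_0\cdots a_h$ over $T$ has value different from $\bot$, then
$\cut(\M_{\m{T}})\geq 2h+2$. In particular, $\cut(\M_{\m{T}})=\infty$ when
$\m{T}$ is not nilpotent.
\end{prop}
\begin{proof}
Form a network with cells $c_0,\dots,c_h,d_0,\dots,d_h$ in which
\[
  \Lt c_0=\Lt d_0,
  \qquad
  \Rt c_j=\Lt c_{j+1},
  \qquad
  \Rt d_j=\Lt d_{j+1}
  \qquad (j<h),
\]
and no other wires coincide. The cells $c_j$ and $d_j$ start in state $(a_j,0)$,
except that $d_h$ starts in state $(a_h,1)$. Every target is $\bot$. The walks
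are the segments of the two chains $c_0\cdots c_h$ and $d_0\cdots d_h$, and they
all survive. The walks $c_0\cdots c_s$ and $d_0\cdots d_s$ have equal values for
$s<h$ and different values for $s=h$.

The run of length $0$ is not successful. For $1\leq t\leq h$, the walk
$c_0\cdots c_t$ violates (W2). For $t>h$, the two full chains violate (W1). By
Lemma~\ref{lem:walks} the network is unsolvable.

Now delete any one cell and take $t=h+1$. There are no walks of length $t$, so
(W2) holds. The two full chains were the only violation of (W1), and one of them
is broken. So the subnetwork is solvable, and the original network is critical.
\end{proof}

\section{If \texorpdfstring{$\m{T}$}{T} is nilpotent} \label{sec:nilpotent}
Here we must handle networks of every shape, with arbitrary start states and
targets. Lemma~\ref{lem:walks} reduces this to counting.

\begin{prop} \label{prop:upper}
If $h\geq 1$ and every word over $T$ with $h+1$ letters has value $\bot$, then
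$\cut(\M_{\m{T}})\leq 2h^2+1$.
\end{prop}
\begin{proof}
In any network for $\M_{\m{T}}$, every surviving walk has length less than $h$,
and so contains at most $h$ cells. Consider an unsolvable network. Select a cell
whose start state differs from its target. For each $t\in[h]$, one of (W1) and
(W2) fails for $t$, and we select the cells of one or two surviving walks that
witness the failure. At most $2h^2+1$ cells have been selected.

The subnetwork on these cells has no successful run of length at most $h$. For
$t=h$ the condition (W2) is vacuous, so the failure selected for $t=h$ is a
failure of (W1). The same pair of walks violates (W1) for all $t>h$. Hence the
subnetwork is unsolvable.
\end{proof}

\section{Concluding remarks} \label{sec:conclusion}
Theorems~\ref{thm:generation} and~\ref{thm:degree} together with
Propositions~\ref{prop:lower} and~\ref{prop:upper} give the following.

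\begin{thm} \label{thm:reduction}
Let $\m{P}$ be a finite idempotent algebra such that $\V(\m{P})$ is not
congruence modular. From a rule $\m{T}$ one can compute a finite idempotent
algebra $\A(\M_{\m{T}})$ in which $\m{P}$ is interpretable, and for which the
following are equivalent.
\begin{enumerate}
  \item $\m{T}$ is nilpotent,
  \item $\cut(\M_{\m{T}})<\infty$,
  \item $\deg(\A(\M_{\m{T}}))<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (1) follows from~\cite{AMM,Barto,KazdaZhuk}, as explained in
Section~\ref{sec:intro}. For item (2), take a member of $\K$ whose variety is not
congruence modular, and let $\m{P}$ be its idempotent reduct. Then $\m{P}$
satisfies the condition defining $\K$. The variety $\V(\m{P})$ is not congruence
modular, since modularity is a Maltsev condition and would pass back to the
original algebra. All the algebras $\A(\M_{\m{T}})$ of
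Theorem~\ref{thm:reduction} are therefore idempotent members of $\K$. An
algorithm deciding which of them have finite degree would contradict
Theorem~\ref{thm:Kari}.
\end{proof}

The next corollary is the promised converse to Barto's theorem.

\begin{cor} \label{cor:converse}
For $\K$ as in Theorem~\ref{thm:main}, the following are equivalent.
\begin{enumerate}
  \item Every member of $\K$ generates a congruence modular variety.
  \item A member of $\K$ has finite degree if and only if it has a cube term.
  \item There is a weak Maltsev condition, idempotent or not, that holds in a
    member of $\K$ if and only if that member has finite degree.
  \item The Finite Degree Problem for $\K$ is decidable.
\end{enumerate}
\end{cor}
\begin{proof}
Items (1) and (4) are equivalent by Theorem~\ref{thm:main}. Item (1) implies (2)
by~\cite{AMM,Barto}, and (2) implies (3) because having a cube term is a Maltsev
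condition. Suppose that (1) fails. Applying Theorem~\ref{thm:reduction} to a
nilpotent rule gives an idempotent $\A_1\in\K$ of finite degree. By
Lemma~\ref{lem:nonmodular} we may apply the theorem again, with $\m{P}=\A_1$ and
a rule that is not nilpotent. This gives $\A_2\in\K$ of infinite degree in which
$\A_1$ is interpretable. Every weak Maltsev condition true in $\A_1$ is true in
$\A_2$, so (3) fails.
\end{proof}

In particular, Moore's question about meet-semidistributive varieties has a
negative answer. That special case can also be read off from Post's
lattice~\cite{Post}: the clone generated by $x\wedge y$ has finite degree, and
the larger clone generated by $x\wedge(y\vee z)$ does not. A single small algebra
shows that case (2) of Theorem~\ref{thm:main} covers many other familiar
conditions.

\begin{ex} \label{ex:four}
Let $\m{P}$ have universe $\{0,1\}\times\{0,1\}$ and the four operations below.
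Each acts by the first listed function on first coordinates and by the second on
second coordinates, and $+$ is addition modulo $2$.
\begin{align*}
  x\cdot y &= \big(x\wedge y,\ x\wedge y\big), &
  p_1(x,y,z) &= \big(x\wedge(y\leftrightarrow z),\ x\big), \\
  p_2(x,y,z) &= \big(x\wedge y\wedge z,\ x+y+z\big), &
  p_3(x,y,z) &= \big(z\wedge(x\leftrightarrow y),\ z\big).
\end{align*}
These operations are idempotent. They preserve the equivalence relation whose
only non-trivial block is $\{0\}\times\{0,1\}$. Together with the two projection
kernels, this congruence violates the modular law. The first operation is a
semilattice operation, and the others satisfy
\begin{align*}
  x&=p_1(x,y,y), & p_1(x,x,y)&=p_2(x,y,y), \\
  p_2(x,x,y)&=p_3(x,y,y), & p_3(x,x,y)&=y.
\end{align*}
These are the identities of Hagemann and Mitschke~\cite{HagemannMitschke} for
$4$-permutability. Hence finite degree is undecidable for finite idempotent
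algebras that have a semilattice term and also generate a congruence
$4$-permutable variety. Such varieties omit every type of tame congruence theory
except the Boolean type~\cite[Chapter 9]{HobbyMcKenzie}. In contrast, congruence
$3$-permutable varieties are modular~\cite{Jonsson}, so for them finite degree is
decidable.
\end{ex}

We record two more consequences for a class $\K$ in case (2) of
Theorem~\ref{thm:main}.
\begin{itemize}
  \item No computable function of $|A|$ bounds the degrees of the finitely
    related idempotent algebras $\A\in\K$. By Theorem~\ref{thm:degree} and
    Proposition~\ref{prop:lower}, such a function would give a computable bound
    on the length of words with value different from $\bot$ in a nilpotent rule.
    Nilpotency would then be decidable.

  \item The signature of $\A(\M)$ grows with $\M$, whereas Moore's algebras have
    a fixed signature. If the inputs are not required to be idempotent, then one
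    binary and two unary operations suffice for undecidability in $\K$. Let
    $f_1,\dots,f_k$ be the basic operations of $\A$, and let $m$ exceed $k$ and
    all of their arities. Equip $A^m$ with the cyclic shift and the operations
    \begin{align*}
      (x,y)&\mapsto(x_1,y_2,\dots,y_m),\\
      x&\mapsto(f_1(x),\dots,f_k(x),x_{k+1},\dots,x_m),
    \end{align*}
    where each $f_j$ reads an initial segment of $x$. The shift and the binary
    operation generate all rearrangements of coordinates, so this algebra is term
    equivalent to the $m$-th matrix power of $\A$. Its invariant relations are
    the $m$-th powers of those of $\A$. It therefore has the same degree as $\A$,
    and $\A$ is interpretable in it.
\end{itemize}

Lemma~\ref{lem:pentagon} depends on idempotence, and our argument does not cover
Maltsev conditions that are not idempotent.

\begin{prob}
Does Theorem~\ref{thm:main}, with the references to idempotent inputs removed,
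hold for arbitrary Maltsev conditions?
\end{prob}

Finite degree is a $\Sigma^0_2$ property, while nilpotency of a rule is
$\Sigma^0_1$. Our reduction therefore need not capture the full complexity of the
problem within a given class.

\begin{prob}
Is the set of finitely related finite algebras that generate congruence
$4$-permutable varieties recursively enumerable?
\end{prob}

Finally, an algebra is \emph{conservative} if each of its operations always
returns one of its arguments. This strengthening of idempotence is not a Maltsev
condition, and the algebras $\A(\M)$ do not have it.

\begin{prob}
Is the Finite Degree Problem decidable for conservative algebras?
\end{prob}

\end{document}
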